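\documentclass[prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact switching conditions for local polariton modes in tetrahedral semiconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Recharging a deep center changes its elastic constant and can create or remove a local mode in the polariton gap. The existing criterion for this effect is linear in the defect parameters, and it presupposes that longitudinal optical (LO) phonons leave part of the gap empty. We remove both restrictions in a zinc-blende lattice model with retardation and dispersion of both optical branches, which we solve exactly for a center of any mass and elastic constant. Outside the LO band, the number of modes can change at only two values of the elastic constant, which we find explicitly. Inside the LO band, where local polaritons have been regarded as necessarily leaky, an exponentially localized mode exists precisely when the mass and the elastic constant obey a matching condition. For a subfamily of hosts, matched centers decouple polaritons from LO phonons at any concentration and for any arrangement. The results are applied to the $O_P$ center in $GaP$.
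\end{abstract}

\maketitle

\section{Introduction}

When a deep center in a semiconductor traps or releases a carrier, the bonds that hold it in the lattice may change their stiffness considerably. The standard example is oxygen on the phosphorus site of $GaP$, whose local vibrations soften with each captured electron \cite{HenryLang}.

In a polar crystal such a change also affects the {\it local polariton modes} (LPM's), in which vibrations and the electromagnetic field are bound to the defect at a frequency inside the polariton gap \cite{DL,PDL}. Foygel, Yamilov, Deych, and Lisyansky \cite{Foygel} proposed to switch these modes, and the impurity polariton band that they form, by recharging the centers. Their condition for an LPM is
\begin{equation}
\frac{\delta\beta}{\beta}-\left(\frac{m_+}{M}\right)^2\frac{\delta m}{\mu}>0. \label{old}
\end{equation}
Here the impurity replaces an ion of mass $m_-$, $\delta m$ and $\delta\beta$ are the changes of the mass and of the elastic constant $\beta$, $M=m_++m_-$, and $\mu=m_+m_-/M$.

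This result has two limitations. First, Eq.~(\ref{old}) is linear in the perturbation and describes only the lower edge of the gap, whereas for $O_P$ both perturbations are of order one. Podolsky \cite{Podolsky} followed a mode across the gap, but in a continuum with a single defect parameter and model densities of states. Second, a stationary LPM was thought to need a frequency window free of LO phonons, and most crystals have none. The resulting decay rate was estimated for an isotopic defect in Ref.~\cite{DYL}.

In this paper we solve a three-dimensional model that contains all the parameters of Ref.~\cite{Foygel} and has neither limitation. We obtain (A) the exact switching criterion outside the LO band, (B) a necessary and sufficient condition for a bound LPM {\it inside} the LO band, and (C) an exact decoupling of polaritons from LO phonons in a crystal with arbitrary impurity disorder.

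Several ingredients are borrowed. The reduction to a few defect coordinates is Lifshitz's method \cite{Maradudin}, which Mannheim \cite{Mannheim} carried out for combined mass and force-constant changes in nonpolar cubic lattices. The special structure of bond-stretching dynamics in tetrahedral networks goes back to Refs.~\cite{WeaireAlben,SenThorpe}. Electrodynamics on the bonds of the diamond lattice is familiar from spin liquids \cite{HFB}. Result (B) is an embedded eigenvalue of the kind that becomes possible when the dispersion relation factorizes \cite{KV,Shipman}. It does not rely on the symmetry protection recently used for point defects in photonic crystals \cite{Shi}.

\section{Local polariton states in a tetrahedral crystal}

Consider a zinc-blende crystal with lattice constant $a$. The label $-$ marks the sublattice that will receive the impurity, which may be either one. We set $\eta_\pm=\mu/m_\pm$, so that $\eta_++\eta_-=1$. A bond $b$ with unit vector ${\bf n}_b$ is described by its stretch $e_b=(\sqrt3/2)\,{\bf n}_b\cdot({\bf u}_+-{\bf u}_-)$.

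Let $B_\pm$ be the orthogonal projector that replaces the values on the four bonds of every $\pm$ atom by their mean. At each atom $\frac34{\bf n}_b\cdot{\bf n}_{b'}=\delta_{bb'}-\frac14$. For a potential energy $U$ that depends on the stretches, Newton's equations therefore become
\begin{equation}
-\ddot e=QF,\qquad F=\frac1\mu\frac{\partial U}{\partial e},\qquad Q=\eta_+(1-B_+)+\eta_-(1-B_-). \label{newton}
\end{equation}
At nonzero frequency the displacements are recovered locally from $F$.

A bond field is {\it transverse} if it has no divergence, that is, if it is annihilated by both $B_+$ and $B_-$. We denote the projector onto such fields by $P_\perp$ and put $P_\parallel=1-P_\perp$. At a given wave vector a bond field has four components. The operators $B_\pm$ project onto two unit vectors with squared overlap $1-x$, where
\begin{equation}
x({\bf k})=\frac14\sum_{i<j}\left(1-\cos\frac{k_ia}{2}\cos\frac{k_ja}{2}\right),\qquad 0\le x\le1,\qquad \langle x\rangle=\frac34 .
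\end{equation}
Angular brackets denote the average over the Brillouin zone. The two vectors span the longitudinal plane, and
\begin{equation}
(B_+-B_-)^2=xP_\parallel . \label{twoproj}
\end{equation}
The lattice version of $\nabla\times\nabla\times$ is $W=wP_\perp$, where $w=16x/a^2\simeq k^2$ at small $k$. By Eq.~(\ref{twoproj}), $W$ has finite range.

We measure the electric displacement $D$ in units in which the ionic polarization is $e$, so that the electric field is $D-e$. The host crystal is defined by
\begin{equation}
\frac{U}{\mu}=\frac12\left(e,[\Omega_0^2-v^2W+\gamma B_+]e\right)+\frac{d^2}{2}\|D-e\|^2,\qquad -\ddot D=c^2W(D-e), \label{model}
\end{equation}
with $D$ transverse. Here $\Omega_0^2=\beta/\mu>16v^2/a^2$, $v>0$ sets the dispersion of transverse phonons, and the stretch-stretch constant $\gamma$ adjusts that of LO phonons. The speed of light in the crystal, $c$, is finite. We need it only to be large enough for the properties of $q$ and $\tau$ stated below. With the magnetic energy counted as kinetic, this is a conservative system of oscillators, and its squared frequencies $\lambda$ form the spectrum of a self-adjoint operator. The bond force is
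\begin{equation}
F=(\Lambda+\gamma B_+)e-g,\qquad g=v^2We+d^2D,\qquad \Lambda=\Omega_0^2+d^2 .
\end{equation}
We take $0\le\gamma<\Lambda\eta_+/\eta_-$ and use the abbreviations
\begin{equation}
\rho=\frac{\gamma}{\Lambda+\gamma},\qquad \nu=1-\frac{\rho}{\eta_+}\in(0,1],\qquad t=\Lambda-\lambda,\qquad h=t+\nu\lambda .
\end{equation}

Transverse waves obey $q=0$, where
\begin{equation}
q=(c^2w-\lambda)(\lambda-\Omega_0^2+v^2w)+d^2\lambda=(\Omega_+^2-\lambda)(\lambda-\Omega_-^2). \label{q}
\end{equation}
The branches $\Omega_\pm$ are those of Ref.~\cite{Foygel} with $k^2$ replaced by $w$. As a quadratic in $w$, $q$ is positive for all $w\ge0$ in the polariton gap $\lambda_1<\lambda<\Lambda$. At the lower edge, $\lambda_1\simeq\Omega_0^2-2\Omega_0dv/c$, it becomes $v^2c^2(w-w_m)^2$ with $w_m\simeq\Omega_0d/vc$.

On the longitudinal plane, $Q(\Lambda+\gamma B_+)$ has trace $\Lambda+\gamma\eta_-x$ and determinant $\eta_+\eta_-\Lambda(\Lambda+\gamma)x$. Longitudinal waves thus obey
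\begin{equation}
x({\bf k})=x_L(\lambda)\equiv\frac{\lambda t}{\eta_+\eta_-(\Lambda+\gamma)h}. \label{xL}
\end{equation}
At $x=1$ the two roots are $\eta_+\Lambda$ and $\eta_-(\Lambda+\gamma)$. The smaller is the top of the acoustic band, which we assume to lie below $\lambda_1$. The larger, $\lambda_2$, is the bottom of the LO band. Inside that band, $\lambda_2<\lambda<\Lambda$, we have $0<x_L<1$. If $\lambda_2>\lambda_1$, there is also a {\it true gap} $\lambda_1<\lambda<\lambda_2$, in which $x_L>1$.

Now replace one atom by a center of mass $m_-+\delta m$, whose four bonds have the elastic constant $\beta_N=\beta+\delta\beta$ in the charge state $N$. As in Refs.~\cite{PDL,Foygel}, the effective charge is left unchanged. Let $\mu'=\mu+\delta\mu$ be the reduced mass of the center and one neighbor, and define
\begin{equation}
p=\delta\beta/\mu,\qquad r=\mu/\mu'-1 .
\end{equation}
The center adds $pe$ to $F$ on its bonds. It also adds $r\Pi$ to $Q$, where $\Pi$ projects onto fields that live on these four bonds and have zero sum.

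Under the tetrahedral group the four bonds carry a scalar (breathing) and a vector (the range of $\Pi$). Modes of other symmetries do not feel the center. The breathing field is longitudinal, so scalar modes have $D=0$ and are not polaritons. Every LPM is therefore a vector triplet. For one Cartesian component, with the normalized field $s$ in the range of $\Pi$, the equations of motion read
\begin{gather}
F-(\Lambda+\gamma B_+)e+g=\sigma_1s,\qquad \lambda e-QF=\sigma_2s,\qquad \lambda D=c^2W(D-e), \label{src}\\
\sigma_1=p\,(s,e),\qquad \sigma_2=r\,(s,F). \label{self}
\end{gather}

Equations (\ref{src}) have two explicit solutions. Introduce
\begin{equation}
K=\frac{v^2(c^2w-\lambda)+d^2c^2}{q}\,W=\left[1+\frac{t(c^2w-\lambda)}{q}\right]P_\perp,\qquad X=\frac{x}{x-x_L}. \label{K}
\end{equation}
The first solution has the sources $(\sigma_1,\sigma_2)=(-h,\nu\lambda)$:
\begin{equation}
e^{\rm I}=s-\rho B_+s-Ks,\qquad F^{\rm I}=\lambda[(1-\nu)s-Ks],\qquad D^{\rm I}=-\frac{tc^2}{q}Ws,\qquad g^{\rm I}=-tKs . \label{I}
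\end{equation}
The second has the sources $(h,-h)$ and $D^{\rm II}=g^{\rm II}=0$:
\begin{equation}
e^{\rm II}=-XP_\parallel s-\frac{\eta_+}{\lambda}(h-\Lambda X)B_+s,\qquad
F^{\rm II}=hs-\Lambda XP_\parallel s+\frac{t\,B_+s}{\eta_-(x-x_L)} . \label{II}
\end{equation}
To check them, note that $B_-s=0$. Equation (\ref{twoproj}) then gives $(1-B_-)B_+s=xP_\parallel s$, and hence
\[
QP_\perp=P_\perp,\qquad QP_\parallel s=P_\parallel s-\eta_+B_+s,\qquad QB_+s=\eta_-xP_\parallel s .
\]
With $\gamma(1-\rho)=\Lambda\rho$, $\eta_+(1-\nu)=\rho$, and Eq.~(\ref{xL}), we find
\begin{align*}
(\Lambda+\gamma B_+)e^{\rm I}&=\Lambda(s-Ks),& QF^{\rm I}&=\lambda e^{\rm I}-\nu\lambda s,\\
(\Lambda+\gamma B_+)e^{\rm II}&=F^{\rm II}-hs,& QF^{\rm II}&=\lambda e^{\rm II}+hs ,
\end{align*}
as required. The Maxwell equation holds because $P_\perp e^{\rm I}=-t(c^2w-\lambda)q^{-1}P_\perp s$ and $P_\perp e^{\rm II}=0$.

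The two source vectors have determinant $ht\neq0$. In the polariton gap, Eqs.~(\ref{src}) have only one solution at almost every ${\bf k}$. Any normalizable mode is therefore a combination of (\ref{I}) and (\ref{II}), with coefficients that we call $\alpha_1$ and $\alpha_2$.

It remains to impose Eq.~(\ref{self}). By symmetry the three choices of $s$ give equal diagonal elements of any host operator. Their sum is the zone average of the trace of that operator times $1-B_-$. For any function $f(x)$ this yields
\begin{equation}
(s,fP_\perp s)=\tfrac23\langle f\rangle,\qquad (s,fP_\parallel s)=\tfrac13\langle f\rangle,\qquad (s,fB_+s)=\tfrac13\langle xf\rangle . \label{traces}
\end{equation}
Only two integrals are needed, one transverse and one longitudinal:
\begin{equation}
\tau(\lambda)=(s,Ks)=\frac23+\frac{2t}{3}\left\langle\frac{c^2w-\lambda}{q}\right\rangle,\qquad
\ell(\lambda)=\frac{\lambda-\eta_+\Lambda}{3\eta_-h}\,\langle X\rangle . \label{tauell}
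\end{equation}
Using $\langle xX\rangle=\frac34+x_L\langle X\rangle$ and $1-\eta_+\Lambda x_L/\lambda=\nu(\lambda-\eta_+\Lambda)/(\eta_-h)$, we obtain
\[
(s,e^{\rm I})=1-\frac\rho4-\tau,\quad (s,F^{\rm I})=\lambda(1-\nu-\tau),\quad
(s,e^{\rm II})=\frac\rho4-\nu\ell,\quad (s,F^{\rm II})=h(1-\ell).
\]
Equation (\ref{self}) becomes
\begin{equation}
A_1\alpha_1=A_2\alpha_2,\qquad C_1\alpha_1=C_2\alpha_2, \label{system}
\end{equation}
where
\begin{equation}
\begin{aligned}
A_1&=h-p(\tau-1+\rho/4),&\qquad A_2&=h+p(\nu\ell-\rho/4),\\
C_1&=\lambda[\nu+r(\tau-1+\nu)],& C_2&=h[1+r(1-\ell)] .
\end{aligned}
\end{equation}
The exact frequency equation is thus
\begin{equation}
A_1C_2=A_2C_1 . \label{secular}
\end{equation}

We shall use the fact that {\it $\tau$ decreases strictly from $+\infty$ at $\lambda_1$ to $2/3$ at $\Lambda$.} To see this, note that $q\ge0$ at $\lambda=c^2w$, so $\Omega_-^2\le c^2w\le\Omega_+^2$. Consequently
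\begin{equation}
\frac{c^2w-\lambda}{q}=\frac{\varphi}{\lambda-\Omega_-^2}+\frac{1-\varphi}{\lambda-\Omega_+^2},\qquad 0\le\varphi({\bf k})\le1 , \label{partial}
\end{equation}
and the average of this expression decreases strictly with $\lambda$. At $\lambda=\Lambda$ the average is finite. It is also positive for large $c$, since it tends to $\langle(d^2+v^2w)^{-1}\rangle$. Hence $\tau-2/3$ is a product of two positive decreasing factors and vanishes at $\Lambda$. It diverges at $\lambda_1$ because $q$ then has a double zero on the surface $w=w_m$, where $c^2w>\lambda_1$. Equation (\ref{partial}) also gives the bound $\tau\le\frac23(\Lambda-\lambda_1)/(\lambda-\lambda_1)$.

For a weak defect, Eq.~(\ref{secular}) near $\lambda_1$ reduces to $\tau(p+r\lambda)=t$. Integration near $w=w_m$, for $v\ll c$, turns this into
\begin{equation}
\frac{(\Omega_0a)^3}{24\pi v^2c}\,\frac{d}{\sqrt{\lambda-\lambda_1}}\left[\frac{\delta\beta}{\beta}-\left(\frac{m_+}{M}\right)^2\frac{\delta m}{\mu}\right]\simeq1 .
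\end{equation}
Up to a numerical factor and the small difference between $\lambda_1$ and $\Omega_0^2$, this is Eq.~(2) of Ref.~\cite{Foygel}. Criterion (\ref{old}) is recovered as a limiting case.

\section{Charge-state induced creation and elimination of local polaritons}

Recharging changes $p$ at fixed $r$. We first consider the true gap, where both solutions (\ref{I}) and (\ref{II}) are normalizable. Equation (\ref{secular}) is linear in $p$, so the elastic constant that puts a mode at $\lambda$ is given explicitly by
\begin{equation}
p(\lambda)=\frac{h\,(C_2-C_1)}{(\tau-1+\rho/4)\,C_2+(\nu\ell-\rho/4)\,C_1}. \label{tuning}
\end{equation}

For each Cartesian component, the mass defect is a rank-one perturbation of the host. At $p=0$ there is therefore at most one mode per component in the true gap. The energy $\mu p\,(s,e)^2/2$ is a further rank-one perturbation. By the theory of such perturbations \cite{Simon}, each mode is either independent of $p$ or a simple root of $pG(\lambda)=1$. Here $G(\lambda)=\int dN(\lambda')/(\lambda-\lambda')$, with a positive measure $dN$, is the Green function of the coordinate $(s,e)$ at $p=0$.

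It follows that $p(\lambda)=1/G(\lambda)$, and this function increases strictly between its finitely many poles. Let $p_1$ and $p_2$ be its limits at $\lambda_1$ and $\lambda_2$, which may be infinite. We count the intersections of its graph with a horizontal line and obtain the first result.

{\it (A) For a center of any mass, the number of LPM triplets in the true gap is
\begin{equation}
n(p)=n_0+\theta(p-p_1)-\theta(p-p_2),\qquad p\ne p_1,p_2, \label{count}
\end{equation}
where $\theta$ is the step function and $n_0$ does not depend on the charge state. Recharging creates or eliminates a triplet if and only if it carries $p$ across exactly one of the two thresholds.}

The lower-edge threshold follows from Eq.~(\ref{tuning}) at $\tau\to\infty$:
\begin{equation}
p_1=-\left.\frac{r\lambda h}{(1+r)h-r(t\ell+\rho\lambda/4)}\right|_{\lambda=\lambda_1}. \label{p1}
\end{equation}
To first order in $r$, and with $\lambda_1\simeq\Omega_0^2$, the inequality $p>p_1$ is Eq.~(\ref{old}).

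The second threshold has no counterpart in Eq.~(\ref{old}). If $\eta_+\Lambda>\eta_-(\Lambda+\gamma)$, the prefactor of $\ell$ is proportional to $x_L-1$, and $p_2$ follows from Eq.~(\ref{tuning}) with $\ell\to0$. Suppose instead that the impurity replaces the lighter ion, as $O_P$ does. Then $\lambda_2=\eta_-(\Lambda+\gamma)>\eta_+\Lambda$. The function $1-x$ vanishes to at least second order on the line ${\bf k}=(2\pi/a,k_2,0)$, so $\ell\to-\infty$ as $\lambda\to\lambda_2$. This gives
\begin{equation}
p_2=\left.\frac{rh^2}{rt(\tau-1)+r\rho h/4-(1+r)\nu^2\lambda}\right|_{\lambda=\lambda_2}. \label{p2}
\end{equation}

In this case $n_0$ can also be found. At $p=0$ the frequency equation is
\[
C_2-C_1=t+r(\Lambda-\lambda\tau-h\ell)=0 .
\]
For $r\neq0$ this expression diverges with opposite signs at the two edges. There is therefore a mode, and we have seen that there is at most one. Thus $n(0)=1$ and
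\begin{equation}
n(p)=1+[\theta(p-p_1)-\theta(-p_1)]-[\theta(p-p_2)-\theta(-p_2)] . \label{abs}
\end{equation}

We turn now to the part of the polariton gap covered by LO phonons, where $0<x_L<1$. Solution (\ref{II}) is no longer normalizable there. Indeed, $B_+B_-B_+=(1-x)B_+$ and Eq.~(\ref{traces}) give
\[
\|B_-F^{\rm II}\|^2=\frac{t^2}{3\eta_-^2}\left\langle\frac{x(1-x)}{(x-x_L)^2}\right\rangle .
\]
The smooth function $x({\bf k})$ takes values on both sides of $x_L$. An open family of parallel segments therefore crosses the level $x=x_L$, and the integral diverges along each of them.

Solution (\ref{I}), in contrast, has no LO pole. Its two sources, produced by the stiffness defect and by the mass defect, emit LO waves that cancel in every direction. Since $W({\bf k})$ is a trigonometric polynomial and $q>0$, all fields in Eq.~(\ref{I}) are analytic in ${\bf k}$. They decay exponentially with distance, and so do the electric field and the ionic displacements.

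A bound mode must therefore have $\alpha_2=0$. Equation (\ref{self}) is then satisfied exactly when $A_1=C_1=0$. This is impossible for $r=0$. For $r\neq0$ we use $(1+r)/r=-\mu/\delta\mu$ and the monotonicity of $\tau$ to reach the second result.

{\it (B) A normalizable LPM with squared frequency $\lambda$ inside the LO band exists if and only if $\delta\mu\neq0$ and
\begin{equation}
\tau(\lambda)=1+\frac{\nu\mu}{\delta\mu},\qquad
\delta\beta\left(\frac{\nu\mu}{\delta\mu}+\frac\rho4\right)=\mu\,[\Lambda-(1-\nu)\lambda] . \label{match}
\end{equation}
The mode is the triplet (\ref{I}), and its mechanical and electromagnetic parts are both exponentially localized. The first equation has one root in the polariton gap if $\nu\mu/\delta\mu>-1/3$, and none otherwise. In particular, if LO phonons fill the entire gap, every impurity heavier than the host ion has exactly one elastic constant for which it binds an LPM. Any recharging that moves the elastic constant off this value eliminates the bound state.}

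For a heavier impurity the matched $\delta\beta$ is positive, so the center is mechanically stable. In the limit $c\to\infty$, $v\to0$ we have $\tau=\frac23d^2/(\lambda-\Omega_0^2)$, and the mode lies at
\begin{equation}
\lambda=\Omega_0^2+\frac{2d^2}{3}\,\frac{\delta\mu}{\delta\mu+\nu\mu}.
\end{equation}
Its distance from the edge is thus a finite fraction of the gap.

For the rest of this section we set $\gamma=0$. The matching condition then no longer involves the frequency:
\begin{equation}
\delta\beta=\Lambda\,\delta\mu,\qquad\text{or}\qquad \frac{\beta_N+\mu d^2}{\mu'}=\frac{\beta+\mu d^2}{\mu}. \label{LOmatch}
\end{equation}
It says that the impurity bond has the same LO frequency as a host bond.

A small mismatch, $\epsilon=1-\Lambda\delta\mu/\delta\beta$, turns the mode into a narrow resonance. With $\kappa=\mu/\delta\mu$, Eq.~(\ref{secular}) can be rearranged as
\begin{equation}
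\frac{\Lambda}{\tau-1-\kappa}+\frac{\lambda}{\ell+\kappa}=-\frac{t}{\kappa\epsilon}.
\end{equation}
Away from van Hove singularities, $\ell(\lambda+i0)$ continues analytically through the LO band, and we may expand:
\[
\tau-1-\kappa=-\frac{\Lambda\kappa\epsilon}{t}+\frac{\Lambda\lambda\kappa^2\epsilon^2}{t^2(\ell+\kappa)}+O(\epsilon^3).
\]
The first-order shift is real. The full width in frequency, $\Gamma=|{\rm Im}\,\lambda|/\sqrt\lambda$, is
\begin{equation}
\Gamma=\frac{\Lambda\sqrt\lambda\;\kappa^2\,|{\rm Im}\,\ell|}{t^2\,|d\tau/d\lambda|\;|\ell+\kappa|^2}\,\epsilon^2+O(\epsilon^3). \label{width}
\end{equation}
A nearly matched charge state is thus long-lived even where the density of LO states is high.

Finally, let any set of sites $j$ of one sublattice be occupied by centers. The set may be infinite and random, and the masses may differ, provided that they are bounded above and away from zero and that each center obeys Eq.~(\ref{LOmatch}). The equations of motion are $-\ddot e=(S-Y)F$ and $F=Ve-g$, with
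\[
S=1+\sum_jr_j\Pi_j,\qquad Y=\eta_+B_++\eta_-B_-,\qquad V=\Lambda+\sum_jp_j\Pi_j+V_b .
\]
The term $V_b=B_-V_bB_-$ contains the breathing stiffnesses of the centers. Its form is irrelevant as long as $V$ is bounded and bounded below by a positive constant. It may, for example, include a uniform term proportional to $B_-$, which adjusts the LO bandwidth when the impurities replace the heavier ion.

Different centers share no bonds, so the $\Pi_j$ are mutually orthogonal. They are also orthogonal to $B_-$. Equation (\ref{LOmatch}) reads $(1+r_j)(\Lambda+p_j)=\Lambda$, and therefore $SV=VS=\Lambda+V_b$. Both $Y$ and $V_b$ annihilate transverse fields. Hence
\[
P_\perp(S-Y)V=\Lambda P_\perp,\qquad P_\parallel V(S-Y)P_\perp=0 .
\]
Now use the variables $e_\perp=P_\perp e$ and $F_\parallel=P_\parallel F=P_\parallel Ve$. They determine $e$, because $P_\parallel VP_\parallel$ is invertible on longitudinal fields. The equations of motion become
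\begin{gather}
-\ddot e_\perp=\Lambda e_\perp-P_\perp S\,(v^2We_\perp+d^2D),\qquad -\ddot D=c^2W(D-e_\perp), \label{light}\\
-\ddot F_\parallel=P_\parallel V(S-Y)F_\parallel . \label{LO}
\end{gather}
The two systems have no variable in common, which proves the third result.

{\it (C) For $\gamma=0$ and matched centers, the dynamics separates exactly into polaritons, Eq.~(\ref{light}), and longitudinal phonons, Eq.~(\ref{LO}). The impurity polariton band does not leak into LO phonons at any frequency, for any concentration and any arrangement of the centers.}

No averaging over disorder is involved. Recharging the center $j$ adds $(\delta\beta-\Lambda\delta\mu)\Pi_j/\mu'$ to $SV$, and this term switches the coupling back on.

\section{Centers and materials suitable for switching LPM's}

We apply result (A) to $O_P$ in $GaP$. From Ref.~\cite{Foygel} we take $\Omega_0=365\;{\rm cm}^{-1}$, $\sqrt\Lambda=405\;{\rm cm}^{-1}$, $\beta=175$~N/m, and $\beta_N=160$, $95$, and $40$~N/m for $N=0$, $1$, and $2$ electrons. Only the ratios $\beta_N/\beta$ enter. For the bottom of the LO band we use the tabulated $X$-point value, $11.3\;{\rm THz}=377\;{\rm cm}^{-1}$ \cite{Ioffe}. With the atomic masses, these data give
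\[
\eta_+=0.308,\qquad r=0.648,\qquad \rho=0.201,\qquad \nu=0.347 .
\]

Elementary bounds on the two integrals are sufficient. At $\lambda_1\simeq\Omega_0^2$ we have $t=0.188\Lambda$, $h=0.469\Lambda$, and $x_L=1.219$. Convexity of $x/(x_L-x)$ and the inequality $x\le1$ imply
\[
\frac{3/4}{x_L-3/4}\le-\langle X\rangle\le\frac{3/4}{x_L-1}.
\]
Thus $-1.78<\ell<-0.82$, and Eq.~(\ref{p1}) places the first threshold between $112$ and $120$~N/m.

At $\lambda_2$ we have $t=0.133\Lambda$, $h=0.434\Lambda$, and $2/3<\tau<2.31$. Equation (\ref{p2}) then gives $p_2<-0.65\Lambda$, so the second threshold lies below $35$~N/m. By Eq.~(\ref{abs}), the true gap contains exactly one triplet for $N=0$ and none for $N=1$ or $2$, independently of the value of $v\ll c$. The switching predicted in Ref.~\cite{Foygel} therefore holds in this model without an expansion in the defect strength.

The agreement with Eq.~(\ref{old}) does not extend to all centers. A heavier impurity on the light sublattice with $\delta\beta=0$ violates Eq.~(\ref{old}), yet Eq.~(\ref{abs}) gives it one triplet. This is the lattice counterpart of the heavy-isotope states near the top of the gap found in Ref.~\cite{Podolsky}. Such a center can be switched by recharging it across the nearest threshold.

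Results (B) and (C) extend the search to crystals without a true gap, such as $GaAs$. Its zone-center frequencies are about $268$ and $292\;{\rm cm}^{-1}$. For $\gamma=0$, Eq.~(\ref{LOmatch}) gives $\delta\beta/\beta=(\Lambda/\Omega_0^2)\,\delta\mu/\mu$. Matching then calls for bonds stiffer than those of the host by $3\%$ for $Se$ on the arsenic site and by $29\%$ for $Te$. These changes are smaller than the one caused by a single electron at $O_P$. We do not claim that either impurity is actually matched. Deciding this requires the stiffness for vector distortions, which need not equal that of the coordinate probed by ionization energies.

Results (A)--(C) are exact for the harmonic model (\ref{model}). It omits anharmonicity, bond-bending forces, and any change of the effective charge, and its dispersion depends on ${\bf k}$ only through $x$. More general anisotropic forces will modify the band-edge singularities, and with them the thresholds \cite{Podolsky}. They should also give a matched mode a residual width, which we have not calculated.

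In conclusion, we have replaced the linear criterion for switching local polaritons by exact conditions for a center of arbitrary strength. In this model a gap free of LO phonons is not a prerequisite for the effect. When the elastic constant of one charge state is matched to the impurity mass, the center binds a local polariton inside the LO band, and recharging releases it.

\end{document}
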